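\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bG}{\partial G}
\newcommand{\gp}[2]{({#1}\,|\,{#2})}
\newcommand{\gens}{\mathcal{S}}

\title{A short proof of stability for boundary actions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Manning proved that when the boundary of a hyperbolic group $G$ is a sphere, every small $C^0$ perturbation of the boundary action is semi-conjugate to that action. We give a short proof, valid for all hyperbolic groups. It rests on a formula that halves the failure of a map into $\bG$ to be equivariant. Iterating this formula, starting from the identity map, produces the semi-conjugacy.
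\end{abstract}

\maketitle

\section{Introduction}

By theorems of Calabi and Weil \cite{Calabi,Weil}, the fundamental group of a closed hyperbolic manifold of dimension at least three has no small deformations in the M\"obius group of its sphere at infinity, other than conjugations. Mann and Manning \cite{MM} found a topological counterpart of this fact, which allows any hyperbolic group with sphere boundary and any small deformation by homeomorphisms. The purpose of this note is to derive their theorem from a few inequalities between Gromov products and a geometric series.

Let $\rho$ and $\rho_0$ be actions of a group $G$ by homeomorphisms of a compact metric space $X$. A \emph{semi-conjugacy} from $\rho$ to $\rho_0$ is a continuous surjection $h\colon X\to X$ with $h\circ\rho(g)=\rho_0(g)\circ h$ for all $g\in G$. One calls $\rho_0$ \emph{topologically stable} if such a map exists for every $\rho$ near $\rho_0$. Spaces of maps and of actions carry the compact-open topology.

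\begin{theorem}[Topological stability]\label{thm:main}
Let $G$ be a hyperbolic group and $\rho_0$ its standard action on $\bG$. For each neighborhood $V$ of the identity among continuous self-maps of $\bG$, there is a neighborhood $U$ of $\rho_0$ in $\Hom(G,\Homeo(\bG))$ such that every $\rho\in U$ admits a semi-conjugacy to $\rho_0$ that belongs to $V$.
\end{theorem}

The case $\bG\cong S^n$ is the main theorem of \cite{MM}, and the general case is due to Mann, Manning and Weisman \cite{MMW}. What we contribute is the proof.

\subsection*{History and related results}
Sullivan \cite{Sullivan} proved $C^1$ stability for convex cocompact Kleinian groups by coding limit points with sequences of expanding elements. Kapovich--Kim--Lee \cite{KKL} extended his method to Lipschitz perturbations of a large class of actions. For $C^0$ perturbations, Bowden--Mann \cite{BM} treated fundamental groups of closed negatively curved manifolds. Their argument and that of \cite{MM} work with foliated sphere bundles.

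Several proofs now cover all hyperbolic groups. The one in \cite{MMW} builds an automaton that codes boundary points, shows that codings track geodesics, and compares any two codings of a point by a uniform nesting lemma. That paper also points out a strategy sketched by Gromov \cite[8.5.Y]{Gromov}, based on non-expanding quasi-geodesic fields. Kim \cite{Kim} has adapted the coding method to the meandering-hyperbolic actions of \cite{KKL}, and Nguyen--Weisman \cite{NW} have developed it into a general criterion. Closest to this note is the work of Doucha \cite{Doucha}, who proves that boundary actions have the shadowing property. He glues geodesic segments along a pseudo-orbit and controls the resulting rays with the local-to-global principle, the Morse lemma and divergence estimates.

Each of these later proofs attaches infinite paths in $G$ to a point, and must show that different paths give the same answer. Here we only ever compare two group elements of one fixed length. No coding, quasi-geodesic or convergence group property is needed.

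The ingredients have familiar sources. The use of expanding elements is Sullivan's. Both estimates in Lemma~\ref{lem:geometry} are standard in kind; compare \cite{Coornaert} for the first and \cite[Section 4]{Doucha} for the second. Obtaining a conjugacy by iterating a contraction goes back to the theory of expanding maps \cite{Shub}, and repeatedly correcting an approximate solution is a common device for approximate representations \cite{Kazhdan}. The deduction of continuity from expansivity follows Walters \cite{Walters} and Chung--Lee \cite{CL}. The step we believe to be new is Lemma~\ref{lem:halving}.

\subsection*{Scope}
The topology of $\bG$ plays no role beyond compactness. Torsion, a kernel of the action, and the spheres $S^0$ and $S^1$ need no separate treatment. The proof also bounds the distance from $h$ to the identity linearly in the size of the perturbation, and gives Doucha's theorem with a linear bound (Remark~\ref{rem:linear}).

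\subsection*{Outline}
The identity map of $\bG$ almost intertwines $\rho$ with $\rho_0$, and we improve it step by step. Given an almost equivariant map $f$, put
\[ f'(y)=\rho_0(a)\,f\bigl(\rho(a)^{-1}y\bigr), \]
where $a\in G$ lies at distance $L$ along a geodesic ray toward $f(y)$. The errors of $f'$ are errors of $f$ on words of length bounded \emph{independently of $L$}, contracted by a factor exponentially small in $L$. So for large $L$ the error is halved.

Section~\ref{sec:background} proves the two geometric estimates behind this. Section~\ref{sec:equivariant} carries out the iteration, and Section~\ref{sec:semiconjugacy} checks that its limit is continuous and onto.

\section{Background}\label{sec:background}

\subsection{Setup}
Let $G$ be a hyperbolic group. We take $G$ infinite, since otherwise $\bG$ is empty. Fix a finite symmetric generating set $\gens$, with word length $|\cdot|$, and write $gp$ for $\rho_0(g)p$. The Gromov product of $x,y\in G$ at the identity is
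\[ \gp{x}{y}=\tfrac12\bigl(|x|+|y|-|x^{-1}y|\bigr)\ge 0. \]
There is an integer $\delta\ge1$ such that, for all $g,x,y,z\in G$,
\begin{align}
\gp{x}{z}&\ge\min\{\gp{x}{y},\gp{y}{z}\}-\delta,\label{eq:hyp}\\
\gp{g^{-1}x}{g^{-1}y}&\le\gp{x}{y}+|g|-\gp{x}{g}-\gp{y}{g}.\label{eq:move}
\end{align}
The first line is the definition of hyperbolicity. The second holds with equality, as one sees by expanding both sides.

Extend the product to $G\cup\bG$ by $\gp{x}{y}=\inf\liminf_{i,j\to\infty}\gp{x_i}{y_j}$, where the infimum is over sequences in $G$ converging to $x$ and $y$. Taking lower limits shows that \eqref{eq:hyp} and \eqref{eq:move} remain true for $x,y,z\in G\cup\bG$. Applying \eqref{eq:move} to $gx$ and $gy$, and dropping the last two terms, gives
\begin{equation}\label{eq:shift}
\gp{gx}{gy}\ge\gp{x}{y}-|g|.
\end{equation}

We quote only the following basic facts from \cite[III.H.3]{BH}. The boundary is compact, and each of its points is the limit of a geodesic ray from the identity. Its topology is induced by a \emph{visual metric} $d$, which after rescaling satisfies
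\begin{equation}\label{eq:visual}
\lambda^{-\gp{p}{q}}\le d(p,q)\le k\lambda^{-\gp{p}{q}}\qquad(p,q\in\bG)
\end{equation}
for some constants $\lambda>1$ and $k\ge1$. (The product is extended in \cite{BH} using a supremum. By \cite[III.H.3.17(5)]{BH} the two versions differ by at most $2\delta$, which only affects $k$.) From \eqref{eq:shift} and \eqref{eq:visual} we get
\begin{equation}\label{eq:lip}
d(gp,gq)\le k\lambda^{|g|}\,d(p,q).
\end{equation}

\subsection{Expanding elements}
The next lemma contains all the remaining geometry. Note that the bound in its second part does not involve $L$.

\begin{lemma}\label{lem:geometry}
Let $L\ge1$ be an integer and $r=\lambda^{-L}$. There are elements $a_p\in G$ of length $L$, one for each $p\in\bG$, with the following properties.
\begin{enumerate}
\item[(a)] (Expansion.) If $x,x'\in\bG$ are both within distance $r$ of $p$, then
\[ d(x,x')\le k\lambda^{4\delta-L}\,d(a_p^{-1}x,a_p^{-1}x'). \]
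\item[(b)] (Fellow traveling.) If $s\in\gens$ and $d(sp,q)\le r$, then $|a_q^{-1}sa_p|\le6\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a geodesic ray from the identity to $p$, and let $a_p$ be its vertex of length $L$. A vertex $v$ far along the ray has $\gp{p}{v}\ge L$ and $\gp{v}{a_p}=L$, so $\gp{p}{a_p}\ge L-\delta$ by \eqref{eq:hyp}. If $d(x,p)\le r$, then $\gp{x}{p}\ge L$ by \eqref{eq:visual}. Using \eqref{eq:hyp} again,
\begin{equation}\label{eq:shadow}
\gp{x}{a_p}\ge L-2\delta\qquad\text{whenever }d(x,p)\le r.
\end{equation}
For $x,x'$ as in (a), inequalities \eqref{eq:move} and \eqref{eq:shadow} give
\[ \gp{a_p^{-1}x}{a_p^{-1}x'}\le\gp{x}{x'}-L+4\delta, \]
and (a) follows from \eqref{eq:visual}.

In (b), we have $\gp{sp}{a_q}\ge L-2\delta$ by \eqref{eq:shadow}, and $\gp{sa_p}{sp}\ge L-\delta-1\ge L-2\delta$ by \eqref{eq:shift}. Hence $\gp{sa_p}{a_q}\ge L-3\delta$ by \eqref{eq:hyp}, and
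\[ |a_q^{-1}sa_p|=|a_q|+|sa_p|-2\gp{sa_p}{a_q}\le 2L+1-2(L-3\delta)=6\delta+1.\qedhere \]
\end{proof}

\section{An equivariant map from an almost equivariant one}\label{sec:equivariant}

In this section $Y$ is any nonempty set with an action of $G$, written $g\cdot y$. No continuity is asked of maps $Y\to\bG$, and $d_\infty$ denotes the uniform distance between them.

\begin{definition}[Defect]
The \emph{defect} of $f\colon Y\to\bG$ is
\[ \Delta(f)=\sup\bigl\{\,d\bigl(sf(y),f(s\cdot y)\bigr)\bigm| s\in\gens,\ y\in Y\,\bigr\}. \]
Since $\gens$ generates $G$, the map $f$ is equivariant exactly when $\Delta(f)=0$.
\end{definition}

\begin{proposition}\label{prop:correct}
There are constants $r>0$ and $C\ge2$, independent of $Y$, with the following property. If $f\colon Y\to\bG$ has $\Delta(f)\le r/C$, then there is an equivariant map $h\colon Y\to\bG$ with $d_\infty(h,f)\le2C\Delta(f)$.
\end{proposition}

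To choose the constants, we first bound the error of $f$ on longer words.

\begin{lemma}\label{lem:words}
Let $C_n=nk\lambda^n$. For any $f\colon Y\to\bG$, $y\in Y$ and $|g|\le n$,
\[ d\bigl(gf(y),f(g\cdot y)\bigr)\le C_n\Delta(f). \]
\end{lemma}

\begin{proof}
Write $g=s_1\cdots s_m$ with $s_i\in\gens$ and $m\le n$. The points
\[ s_1\cdots s_i\,f\bigl((s_{i+1}\cdots s_m)\cdot y\bigr),\qquad 0\le i\le m, \]
run from $f(g\cdot y)$ to $gf(y)$. By \eqref{eq:lip}, consecutive ones are at most $k\lambda^n\Delta(f)$ apart.
\end{proof}

\begin{convention}[Fixing the constants]\label{conv:constants}
Put $M=C_{6\delta+1}\ge1$, and then fix $L\ge1$ so large that $k\lambda^{4\delta-L}\le 1/(2M)$. Take $r$ and the elements $a_p$ from Lemma~\ref{lem:geometry}, and put $C=C_{L+1}\ge2$. Part (a) of that lemma now gives
\begin{equation}\label{eq:expand}\tag{$*$}
d(x,x')\le\frac{1}{2M}\,d(a_p^{-1}x,a_p^{-1}x')\qquad\text{if }d(x,p)\le r\text{ and }d(x',p)\le r.
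\end{equation}
\end{convention}

\begin{lemma}[Halving the defect]\label{lem:halving}
Suppose $\Delta(f)\le r/C$, and define $f'\colon Y\to\bG$ by
\[ f'(y)=a_p\,f(a_p^{-1}\cdot y),\qquad\text{where }p=f(y). \]
Then $d_\infty(f',f)\le C\Delta(f)$ and $\Delta(f')\le\frac12\Delta(f)$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:words}, applied to the element $a_p$ and the point $a_p^{-1}\cdot y$. For the second, fix $y\in Y$ and $s\in\gens$, and set
\[ p=f(y),\qquad q=f(s\cdot y),\qquad z=a_p^{-1}\cdot y,\qquad u=a_q^{-1}sa_p. \]
As $d(sp,q)\le\Delta(f)\le r$, Lemma~\ref{lem:geometry}(b) gives $|u|\le6\delta+1$. The two points we must compare are
\[ sf'(y)=a_q\,uf(z)\qquad\text{and}\qquad f'(s\cdot y)=a_q\,f(u\cdot z). \]
Both lie within $C\Delta(f)\le r$ of $q$. For $f'(s\cdot y)$ this is the first bound. For $sf'(y)=sa_pf(z)$ it is Lemma~\ref{lem:words}, because $|sa_p|\le L+1$ and $q=f((sa_p)\cdot z)$. We may therefore apply \eqref{eq:expand} at $q$, followed by Lemma~\ref{lem:words} for $u$:
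\[ d\bigl(sf'(y),f'(s\cdot y)\bigr)\le\frac1{2M}\,d\bigl(uf(z),f(u\cdot z)\bigr)\le\frac12\Delta(f).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
Let $f_0=f$ and $f_{n+1}=f_n'$. By Lemma~\ref{lem:halving} and induction,
\[ \Delta(f_n)\le2^{-n}\Delta(f)\qquad\text{and}\qquad d_\infty(f_{n+1},f_n)\le2^{-n}C\Delta(f). \]
So the $f_n$ converge uniformly to a map $h$ with $d_\infty(h,f)\le2C\Delta(f)$. Each $s\in\gens$ is continuous on $\bG$, so
\[ d\bigl(sh(y),h(s\cdot y)\bigr)=\lim_{n\to\infty} d\bigl(sf_n(y),f_n(s\cdot y)\bigr)=0.\qedhere \]
\end{proof}

\section{The semi-conjugacy}\label{sec:semiconjugacy}

We keep the constants of Convention~\ref{conv:constants}.

\subsection{Continuity and surjectivity}
The maps $f_n$ above need not be continuous. The next lemma shows that this does not matter.

\begin{lemma}\label{lem:automatic}
Let $\rho\in\Hom(G,\Homeo(\bG))$. Suppose $h\colon\bG\to\bG$ satisfies $h(\rho(g)y)=gh(y)$ for all $g$ and $y$, and $d_\infty(h,\id)\le r/C$. Then $h$ is continuous and surjective.
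\end{lemma}

\begin{proof}
\emph{Continuity.} By compactness it is enough to show that if $y_n\to y$ and $h(y_n)\to p$, then $p$ equals $q=h(y)$. For every $g\in G$,
\[ d(gp,\rho(g)y)=\lim_{n\to\infty} d\bigl(h(\rho(g)y_n),\rho(g)y_n\bigr)\le r/2, \]
and likewise $d(gq,\rho(g)y)\le r/2$. Thus $m=\sup_{g}d(gp,gq)$ is at most $r$. Applying \eqref{eq:expand} at $gp$ gives $d(gp,gq)\le m/2$ for every $g$. Hence $m=0$ and $p=q$.

\emph{Surjectivity.} The image $X$ of $h$ is compact and $\rho_0$--invariant, and $t=\sup_{p\in\bG}d(p,X)$ is at most $r/C$. Given $p$, choose $x\in X$ with $d(a_p^{-1}p,x)\le t$. By \eqref{eq:lip} we have $d(p,a_px)\le Ct\le r$, so \eqref{eq:expand} gives $d(p,a_px)\le t/2$. Since $a_px\in X$, this shows $t\le t/2$. Hence $t=0$ and $X=\bG$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $0<\eta\le r/C$ so that $V$ contains every continuous map $h$ with $d_\infty(h,\id)\le\eta$. For an action $\rho$ put
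\[ \epsilon(\rho)=\max_{s\in\gens}d_\infty(\rho(s),\rho_0(s)), \]
and let $U$ be the neighborhood of $\rho_0$ defined by $\epsilon(\rho)<\eta/(2C)$.

Given $\rho\in U$, let $Y$ be $\bG$ with the action $g\cdot y=\rho(g)y$. The identity map $Y\to\bG$ has defect $\epsilon(\rho)\le r/C$. Proposition~\ref{prop:correct} provides a map $h$ with $h\circ\rho(g)=\rho_0(g)\circ h$ for all $g\in G$, and
\begin{equation}\label{eq:linear}
d_\infty(h,\id)\le2C\epsilon(\rho)<\eta.
\end{equation}
By Lemma~\ref{lem:automatic}, $h$ is continuous and surjective. It is therefore a semi-conjugacy, and it lies in $V$ by the choice of $\eta$.\qed

\begin{remark}[Linear bounds]\label{rem:linear}
The linear estimate \eqref{eq:linear} is sharp up to the constant. Indeed, for any semi-conjugacy $h$, comparing $\rho(s)y$ and $sy$ with $h(\rho(s)y)=sh(y)$ gives $\epsilon(\rho)\le(1+k\lambda)\,d_\infty(h,\id)$.

Taking instead $Y=G$, with left multiplication, Proposition~\ref{prop:correct} says the following. If points $x_g\in\bG$ satisfy $d(sx_g,x_{sg})\le\epsilon\le r/C$ for all $s\in\gens$ and $g\in G$, then some $x\in\bG$ has $d(gx,x_g)\le2C\epsilon$ for all $g$. This is the shadowing theorem of \cite{Doucha} with a linear bound.
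\end{remark}

\end{document}
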